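\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\G}{\Gamma}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Existential questions in relatively hyperbolic groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a finitely generated relatively hyperbolic group has decidable existential theory whenever its parabolic subgroups do, with no assumption on torsion. The same holds for the Diophantine theory. Both results come from an effective translation of existential formulas into formulas about the parabolic subgroups, which remains valid in long Dehn fillings. We then show that the converse holds for parabolic subgroups that satisfy a law, and fails in general.
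\end{abstract}

A finitely generated group has \emph{decidable existential theory} if an algorithm can tell which finite systems of equations and inequations, with parameters in the group, have a solution. If inequations are not allowed, one speaks of the \emph{Diophantine theory}.

Makanin \cite{Mak} settled both problems for free groups. Rips and Sela \cite{RS} reduced the Diophantine theory of a torsion-free hyperbolic group to that of a free group. Dahmani \cite{D09} dealt with inequations, and proved that a \emph{torsion-free} relatively hyperbolic group has decidable existential theory if its parabolic subgroups do. Torsion has since been allowed in two cases. Dahmani and Guirardel \cite{DG} treated all hyperbolic groups (see \cite{CE} for complexity bounds). Lohrey and S\'enizergues \cite{LS} treated amalgams and HNN extensions over finite subgroups, extending the theorem of Diekert and Lohrey \cite{DL} on free products. To our knowledge the general case has remained open, even for virtually abelian parabolic subgroups. Passing to a torsion-free subgroup of finite index, when there is one, is not enough, because the equations become twisted by automorphisms.

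We remove the hypothesis altogether.

\begin{theo}\label{main}
Let $\G$ be a finitely generated group, hyperbolic relative to $P_1,\dots,P_q$.
\begin{enumerate}
\item If every $P_i$ has decidable existential theory, then so has $\G$.
\item If every $P_i$ has decidable Diophantine theory, then so has $\G$.
\end{enumerate}
\end{theo}

This follows from a more precise statement. In an existential formula of $(\G;P_1,\dots,P_q)$ we allow parameters, and conditions $x\in P_i$ and $x\notin P_i$. A \emph{parabolic formula} is a finite disjunction of conjunctions $\psi_1\wedge\dots\wedge\psi_q$, where $\psi_i$ is an existential formula, with parameters, of the group $P_i$. A formula is \emph{positive} if it contains no negation. A \emph{Dehn filling} is a quotient $\G/\ncl{N_1,\dots,N_q}$ with $N_i\lhd P_i$. A property holds for \emph{all sufficiently long} fillings if it holds whenever the $N_i$ avoid a certain finite subset of $\G\setminus\{1\}$.

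\begin{theo}\label{translation}
Let $\G$ be as above, with solvable word problem. Let $\varphi$ be an existential formula of $(\G;P_1,\dots,P_q)$, each of whose free variables ranges over one of the $P_i$. Then one can compute a parabolic formula $\varphi^*$ that is equivalent to $\varphi$ in $\G$, and in all sufficiently long Dehn fillings of $\G$. If $\varphi$ is positive, so is $\varphi^*$.
\end{theo}

Thus the existential theory of $(\G;P_1,\dots,P_q)$ is decidable if and only if those of the $P_i$ are. It is natural to ask whether the same equivalence holds for the group $\G$ alone. It does not.

\begin{theo}\label{converse}
\begin{enumerate}
\item Let $\G$ be finitely generated and hyperbolic relative to $P_1,\dots,P_q$. If $P_i$ is infinite and satisfies a non-trivial law, it is the set of solutions in $\G$ of a finite system of equations in one unknown. Hence decidability of either theory passes from $\G$ to $P_i$.
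\item There is a finitely generated torsion-free group with decidable existential theory that is hyperbolic relative to a finitely generated subgroup with undecidable Diophantine theory.
\end{enumerate}
\end{theo}

We do not know a finitely presented example in (2). For virtually nilpotent parabolic subgroups we obtain a complete answer, whose negative half rests on \cite{GMO,KP,ABHS}.

\begin{coro}\label{nilpotent}
Let $\G$ be finitely generated and hyperbolic relative to virtually nilpotent subgroups. If all of them are virtually abelian, the existential theory of $\G$ is decidable. Otherwise even its Diophantine theory is undecidable.
\end{coro}

For example, a lattice in the isometry group of a negatively curved symmetric space has decidable existential theory exactly when it is uniform or the space is real hyperbolic. The corollary also gives decidability for $SL_2(\mathcal O)$, where $\mathcal O$ is the ring of integers of any imaginary quadratic field.

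Our strategy descends from \cite{RS,D09}: lift the equations by means of canonical representatives, and express inequations as rational constraints. As in \cite{DG}, torsion forces a representative to be a sequence of finite subsets of $\G$ rather than a path. We do not use the relative cylinders of \cite{D06}, whose angular slices are identified in \cite{D09} as a difficulty in the presence of torsion. Instead we build cylinders by applying a random threshold to an averaging process in the style of Mineyev \cite{Min}. All the resulting slices are bounded in the word metric of $\G$, so the equations lift to an infinite graph of \emph{finite} groups. We retract it onto one of bounded size, much as Diekert and Lohrey \cite{DL} reduce an infinite alphabet to a finite one, and apply the algorithm of \cite{DG} for virtually free groups. The remaining conditions involve only elements of bounded relative length, and can be expressed in the parabolic subgroups.

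\section{Systems and constraints}\label{s:systems}

Until Section \ref{s:example}, $\G$ is finitely generated and hyperbolic relative to $P_1,\dots,P_q$. These subgroups are finitely generated \cite{O06}. Fix a finite symmetric generating set $S$ of $\G$ that contains a symmetric generating set $S_i$ of each $P_i$. Parameters are given as words in these sets. Put $\calA=S\sqcup P_1\sqcup\dots\sqcup P_q$. A word over $\calA$ is \emph{geodesic} if no shorter word has the same value in $\G$.

\paragraph{Automata.}
A \emph{relative automaton} is a finite non-deterministic automaton in which each transition is labeled by a letter of $S$, or by a subset of some $P_i$. In the second case the transition reads any one letter of that subset. The automaton \emph{describes} a set $\calR\subset\G$ if every accepted word has its value in $\calR$, and every element of $\calR$ is the value of an accepted geodesic word. For instance, $P_i$ is described by the automaton that accepts the empty word and the letters of $P_i$.

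\paragraph{Triangular systems.}
A \emph{triangular system} consists of finitely many conditions on unknowns in $\G$, of three kinds:
\begin{itemize}
\item equations $x_1x_2x_3=1$;
\item assignments $x=c$, where $c\in S\cup\{1\}$, or $c$ is a free variable ranging over some $P_i$;
\item constraints $x\in\calR$, where $\calR$ is described by a given relative automaton.
\end{itemize}
Introducing unknowns for subwords and inverses turns a formula $\varphi$ as in Theorem \ref{translation} into a finite disjunction of such systems. The sets $\calR$ that occur are $P_i$ and, if $\varphi$ is not positive, $\G\setminus\{1\}$ and $\G\setminus P_i$. Automata for the last two are built in Lemma \ref{automata}.

\paragraph{Virtually free groups.}
A \emph{rational constraint} requires an unknown to lie in the image of a given regular language over the generators.

\begin{theo}[Dahmani, Guirardel {\cite[Theorems 1 and 3]{DG}}]\label{DG}
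There is an algorithm that decides, given a finite presentation of a virtually free group and a finite system of equations with parameters and rational constraints, whether the system has a solution. There is also an algorithm that decides, given a finite presentation of a hyperbolic group and an existential sentence with parameters, whether the sentence is true.
\end{theo}

The second assertion is only needed for Theorem \ref{converse}(2).

\section{Relative hyperbolicity, and paths in the relative Cayley graph}

\subsection{Two metrics.}\label{s:metrics}

Let $X$ be the Cayley graph of $\G$ over $\calA$, and $d$ its metric. Paths, geodesics $[x,y]$, closed balls $B(x,r)$ and Gromov products $(x|y)_v$ refer to $X$, and the points of a path are its vertices. Recall that every point of $[x,y]$ is at distance at least $(x|y)_v$ from $v$.

Let $d_S\geq d$ be the word metric for $S$. Two points are \emph{$r$-close} if their distance \emph{for $d_S$} is at most $r$. At most $b(r)=(|S|+1)^r$ points are $r$-close to a given one.

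An edge issuing from $g$ and labeled by a letter of $P_i$ is \emph{parabolic}, and \emph{belongs to the coset} $gP_i$. Cosets with different indices $i$ are regarded as distinct. The \emph{size} of this edge, or of its label, is the $S_i$-length of the label. Other edges have size $1$. A parabolic edge of a closed path is \emph{isolated} if no other edge of the path, counted with multiplicity, belongs to its coset. A geodesic has at most one edge in each coset.

There is an integer $\delta\geq1$ with the following properties.
\begin{itemize}
\item[(H1)] Each point on a side of a geodesic triangle is at $d$-distance at most $\delta$ from the union of the other two sides.
\item[(H2)] An isolated edge in a closed path of length $n$ has size at most $\delta n$.
\end{itemize}
Both follow from the linear isoperimetric inequality of a finite relative presentation \cite[Theorem 1.7, Lemma 2.27]{O06}. The resulting $\delta$ depends only on upper bounds for the isoperimetric constant, the lengths of the relators, and the sizes of their letters.

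In Sections 2 to 4, \emph{computable} means computable by a single algorithm from $S$, the $S_i$, $\delta$, and an oracle for the word problem of $\G$.

\subsection{Polygons.}

The next two lemmas are versions of \cite[Proposition 3.2]{O07} and \cite[Theorem 3.26]{O06}. We give proofs because the constants must depend on $\delta$ only. Put
\[R=4\delta+2,\qquad \kappa=\delta(18R+1),\qquad \nu=\delta\kappa .\]

\begin{lemma}\label{polygon}
If a closed path consists of an isolated edge $e$ and at most five geodesics, then $e$ has size at most $\kappa$.
\end{lemma}

\begin{proof}
Let $v$ be the origin of $e$. In each geodesic that meets $B(v,R)$, keep the segment between its first and last points in this ball. It has length at most $2R$. There are at most four discarded arcs. Each consists of at most five geodesics, stays at distance at least $R$ from $v$, and has its ends at distance $R$ from $v$. Replace it by a geodesic. The latter has length at most $2R$ and, by (H1), stays at distance at least $R-4\delta=2$ from $v$, so it misses the coset of $e$. Now $e$ is isolated in a closed path of length at most $18R+1$, and (H2) applies.
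\end{proof}

\begin{lemma}\label{thin}
\begin{enumerate}
\item Each point on a side of a geodesic triangle is $\nu$-close to one of the other sides. The same holds for quadrilaterals with $2\nu$.
\item If $x$ and $y$ are $r$-close, every point of every geodesic $[x,y]$ is $2\nu r$-close to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $v$ lie on the side $p$, and let $c$ be a geodesic of length at most $\delta$ from $v$ to a point $u$ of the other sides. We are done if all edges of $c$ have size at most $\kappa$. Otherwise let $e$ be the first larger edge, $w$ its origin and $Q$ its coset. Then $d_S(v,w)\leq(\delta-1)\kappa$.

One of the two parts into which $v$ divides $p$ has no edge in $Q$. Travel from $w$ back along $c$ to $v$, then along this part of $p$, then along the other sides to $u$, and finally back along $c$ to the end of $e$. This path consists of at most five geodesics, so by Lemma \ref{polygon} it has an edge in $Q$. The first such edge lies on one of the other sides; let $w'$ be its origin. Close up the subpath from $w$ to $w'$ by an edge in $Q$. Lemma \ref{polygon} gives $d_S(w,w')\leq\kappa$, hence $d_S(v,w')\leq\nu$. For quadrilaterals, draw a diagonal.

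(2) Use induction on $r$, applying (1) to a triangle $x,y',y$ with $d_S(x,y')\leq r-1$ and $d_S(y',y)\leq1$.
\end{proof}

It is decidable whether a word $w$ over $S$ has its value in $P_i$: by (H2), that value would have size at most $\delta(|w|+1)$. So adjacency in $X$ is decidable, and Lemma \ref{thin}(2) shows that $d$ is computable.

\subsection{Equations with parabolic unknowns.}

\begin{lemma}\label{bounded}
Let $W$ be a word in the letters of $S$, and in variables and their inverses, each variable ranging over some $P_i$. Then the condition $W=1$ is equivalent to a computable positive parabolic formula.
\end{lemma}

\begin{proof}
Positive parabolic formulas are effectively closed under $\wedge$, $\vee$ and $\exists$. We use induction on the number of occurrences of variables in $W$. If there is none, use the word problem. Otherwise, after a cyclic permutation, $W=yW'$, where $y$ is a variable over $P_i$ or the inverse of one. We claim that $W=1$ if and only if one of the following holds.
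\begin{itemize}
\item For some word $u$ over $S_i$ of length at most $\delta|W|$, we have $y=u$ and $uW'=1$.
\item For some decomposition $W'=W_1y'W_2$, where $y'$ is a variable over $P_i$ or the inverse of one, there are $z_1,z_2\in P_i$ with $W_1z_1^{-1}=1$, $W_2z_2^{-1}=1$ and $yz_1y'z_2=1$.
\end{itemize}
Each alternative implies $W=1$. Conversely, suppose $W$ labels a closed path. If the edge of $y$ is isolated, the first alternative holds by (H2). If the edge of $y'$ belongs to the same coset, then $W_1$ and $W_2$ have values in $P_i$ and the second holds. The equations $y=u$ and $yz_1y'z_2=1$ take place in $P_i$, and the others have fewer occurrences of variables than $W$.
\end{proof}

\subsection{Automata for inequations.}

\begin{lemma}\label{automata}
The sets $\G\setminus\{1\}$ and $\G\setminus P_i$ are described by computable relative automata whose labels in each $P_j$ are finite or cofinite.
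\end{lemma}

\begin{proof}
Call a word or path \emph{locally geodesic} if all its pieces of length at most $R$ are geodesic. We first check that a locally geodesic path whose ends $x,y$ satisfy $d(x,y)\leq1$ is geodesic. If not, it has length more than $R$, and a point $v$ on it farthest from $x$ satisfies $d(x,v)\geq R$. So $v$ is the midpoint of a geodesic subpath $[a,a']$ of length $R$. By (H1), $d(v,w)\leq\delta$ for some $w$ on $[x,a]$, say. Then $d(x,v)\leq\delta+d(x,a)-(R/2-\delta)<d(x,a)$, a contradiction.

Call a letter \emph{large} if its size exceeds $2\delta R$. Suppose that $uav$ is a non-geodesic word of length at most $R$, with $a\in P_j$ large. We claim that $ua'v$ is not geodesic for any $a'\in P_j$. Let $s$ be a shorter word with the same value as $uav$. By (H2), the closed path $uavs^{-1}$ has a second edge in the coset $uP_j$. If this edge is in $u$ or $v$, then $ua'v$ also has two edges in that coset. Otherwise $s=s_1cs_2$ with $c\in P_j$, and $s_1^{-1}u$ and $vs_2^{-1}$ have values in $P_j$. Then $ua'v$ has the same value as a shorter word $s_1c's_2$. This proves the claim.

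So whether a word of length at most $R$ is geodesic is unaffected by replacing a large letter of $P_j$ by another. Locally geodesic words are therefore recognized by an automaton that remembers the last $R-1$ letters, up to such replacements. It is computable: $d$ is computable, and $P_j$ has a large letter if and only if it has one of size $2\delta R+1$.

For $\G\setminus\{1\}$, accept the non-empty locally geodesic words. For $\G\setminus P_i$, exclude in addition the one-letter words with value in $P_i$. These are the letters of $P_i$, some letters of $S$, and some letters of the other $P_j$, which have size at most $2\delta$ by (H2).
\end{proof}

\section{Canonical representatives}

The aim of this section is the following statement. We write $\bar\alpha$ for the reverse of a sequence $\alpha$.

\begin{theo}\label{canonical}
There are a computable integer $\Delta$ and a computable function $N$ with the following property. Given $n\geq1$ triples of points of $\G$, one can assign to each pair $(x,y)\in\G^2$ a sequence
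\[\sigma(x,y)=(\Sigma_0,\dots,\Sigma_m),\qquad \Sigma_0=\{x\},\quad \Sigma_m=\{y\},\]
of non-empty subsets of $\G$ of $d_S$-diameter at most $\Delta$, so that:
\begin{enumerate}
\item $\sigma(gx,gy)=g\sigma(x,y)$ for all $g\in\G$, and $m\leq N(n)$ if $d(x,y)\leq1$;
\item for every geodesic $p$ from $x$ to $y$ there are integers $0=t_0\leq\dots\leq t_m=d(x,y)$ such that $t_{j+1}-t_j\leq\Delta$ and every point of $\Sigma_j$ is $\Delta$-close to $p(t_j)$;
\item for each of the $n$ triples $(x,y,z)$ there are decompositions
\[\sigma(x,y)=\alpha_x\gamma_1\bar\alpha_y,\qquad\sigma(y,z)=\alpha_y\gamma_2\bar\alpha_z,\qquad\sigma(z,x)=\alpha_z\gamma_3\bar\alpha_x\]
in which $\alpha_x,\alpha_y,\alpha_z$ are non-empty and each $\gamma_i$ has at most $N(n)$ terms.
\end{enumerate}
\end{theo}

\subsection{Random directions.}

Put $L=10\nu$ and $M=(2\nu+1)b(\nu)$. For a geodesic $p$ issuing from $v$ and $k\geq1$, let $T_k(p)$ be the set of points $a$ with $d(v,a)=kL$ that are $\nu$-close to $p$. It has at most $M$ points and $d$-diameter at most $4\nu$.

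If $d(v,w)\geq(k+1)L$, let $\Psi_k(v,w)$ be the set of points at distance $kL$ from $v$ on some geodesic $[v,w']$ with $d(w,w')\leq4\nu$. Then
\begin{equation}\label{e:flow}
w\text{ is $2\nu$-close to }p\quad\Longrightarrow\quad\Psi_k(v,w)\subset T_k(p).
\end{equation}
Indeed, let $u\in p$ be $2\nu$-close to $w$. A geodesic $[u,w']$ stays at distance at least $(k+1)L-8\nu>kL+\nu$ from $v$, and we apply Lemma \ref{thin}(1) to the triangle $v,u,w'$.

We define a probability measure $\mu_{v,x}$ on $\G$, equivariantly in $(v,x)$. If $d(v,x)<2L$, it is the Dirac mass at $x$. Otherwise let $l$ be the largest integer with $(l+1)L\leq d(v,x)$. Put $a_{l+1}=x$, choose $a_k$ uniformly in $\Psi_k(v,a_{k+1})$ for $k=l,\dots,1$, and let $\mu_{v,x}$ be the law of $a_1$. By \eqref{e:flow}, $a_k\in T_k(p)$ for all $k\leq l$ and every geodesic $p$ from $v$ to $x$.

\begin{lemma}\label{contraction}
If $k\geq1$ and $(x|y)_v\geq(k+2)L$, then $\|\mu_{v,x}-\mu_{v,y}\|_1\leq2(1-1/M)^{k-1}$.
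\end{lemma}

\begin{proof}
Let $p=[v,x]$. In the process started at $y$, the point $a_{k+1}$ is $\nu$-close to a point $u$ of $[v,y]$ with $d(v,u)\leq(k+1)L+\nu$. This $u$ is at distance more than $\nu$ from $[x,y]$, so it is $\nu$-close to $p$. By \eqref{e:flow}, $a_k\in T_k(p)$ in both processes.

The remaining $k-1$ steps use the same transition rule in both. For $w,w'\in T_{j+1}(p)$, the sets $\Psi_j(v,w)$ and $\Psi_j(v,w')$ have at most $M$ points, and they intersect because $d(w,w')\leq4\nu$. So each step can be coupled to make the processes meet with probability at least $1/M$, and stay together afterwards.
\end{proof}

\subsection{Cylinders.}

For $\theta\in(0,1/M)$, the set $D(v,x)=\{a:\mu_{v,x}(a)>\theta\}$ is non-empty. Define the \emph{cylinder}
\[C(x,y)=\{v:\ v\text{ is $2\nu$-close to some geodesic $[a,a']$ with }a\in D(v,x),\ a'\in D(v,y)\}.\]
It is equivariant, and symmetric in $x$ and $y$.

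\begin{lemma}\label{cylinder}
Let $p$ be any geodesic from $x$ to $y$. Then $p\subset C(x,y)$, and every point of $C(x,y)$ is $4\nu$-close to $p$.
\end{lemma}

\begin{proof}
Let $a\in D(v,x)$. Either $a=x$, or $a\in T_1([v,x])$. In the second case $d(a,x)\leq d(v,x)-L+2\nu$, so $(a|x)_v\geq9\nu$. Hence $[x,a]$ is a single point or stays at distance at least $9\nu$ from $v$. The same holds for $[y,a']$ with $a'\in D(v,y)$. Both assertions now follow from Lemma \ref{thin}(1) for the quadrilateral $x,a,a',y$.
\end{proof}

\begin{lemma}\label{stable}
There is a computable integer $r=r(n)\geq1$ such that, given $n$ triples, some $\theta$ has the following property. For each of the triples, listed as $x,y,z$ in any order, $C(x,y)$ and $C(x,z)$ have the same intersection with $B(x,(y|z)_x-r)$.
\end{lemma}

\begin{proof}
Fix a corner $x$ of a triple, and geodesics $[x,y]$ and $[x,z]$. Whatever $\theta$ is, only points $4\nu$-close to these geodesics can lie in the two cylinders. At most $M'=2(8\nu+1)b(4\nu)$ such points lie at a given distance from $x$.

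If $d(x,v)=\lfloor(y|z)_x\rfloor-j$, then $(y|z)_v\geq j$. The cylinders can differ at $v$ only if $D(v,y)\neq D(v,z)$, and the set of such $\theta$ has Lebesgue measure at most $\|\mu_{v,y}-\mu_{v,z}\|_1$. Sum over $v$ and over the $3n$ corners. By Lemma \ref{contraction}, for $r\geq3L$ the bad values of $\theta$ have measure at most
\[6nM'\sum_{j\geq r}(1-1/M)^{\lfloor j/L\rfloor-3}.\]
Choose $r$ so that this is less than $1/M$.
\end{proof}

We fix such a $\theta$.

\subsection{Slices.}

Following Rips and Sela, we slice a cylinder by counting the points on either side of a given point. Here the points to be counted are selected with $d_S$, and this keeps the slices bounded for $d_S$. Put
\[\Lambda=30\nu^2,\qquad\Lambda'=2\nu(\Lambda+8\nu)+8\nu,\qquad\Delta=\Lambda'+4\nu+1.\]
Let $C=C(x,y)$ and let $p$ be a geodesic from $x$ to $y$. For $v\in C$, choose $t(v)$ so that $v$ is $4\nu$-close to $p(t(v))$, with $t(p(s))=s$. Then $|t(v)-d(x,v)|\leq4\nu$. For $v,w\in C$, let $\eps(v,w)$ be the sign of $t(v)-t(w)$ if $d_S(v,w)>\Lambda$, and $0$ otherwise. In the first case $t(v)\neq t(w)$.

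\begin{lemma}\label{sign}
Suppose $d_S(v,w)>\Lambda$. Then $t(v)<t(w)$ if and only if $v$ is $5\nu$-close to some geodesic $[x,w]$. In particular, $\eps(v,w)$ depends only on $x$, $v$ and $w$.
\end{lemma}

\begin{proof}
Consider a triangle with sides $[x,w]$, $p|_{[0,t(w)]}$ and $[w,p(t(w))]$. Every point of the third side is $8\nu^2$-close to $w$, so $v$ is not $6\nu$-close to that side. If $t(v)<t(w)$, it follows that $p(t(v))$ is $\nu$-close to $[x,w]$.

Conversely, if $v$ is $5\nu$-close to $[x,w]$, it is $6\nu$-close to some $p(s)$ with $s\leq t(w)$. Then $p(s)$ and $p(t(v))$ are $10\nu$-close. If we had $t(w)\leq t(v)$, Lemma \ref{thin}(2) would give $d_S(v,w)\leq20\nu^2+8\nu\leq\Lambda$.
\end{proof}

Define the \emph{height} of $v\in C$ by $h(v)=\sum_{w\in C}(1+\eps(v,w))$. It does not depend on $p$ or $t$. Exchanging $x$ and $y$ replaces $\eps$ by $-\eps$, and $h$ by $2|C|-h$.

\begin{lemma}\label{height}
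If $t(v)\leq t(w)$ and $h(v)\geq h(w)$, then $d_S(v,w)\leq\Lambda'$. Consequently, $h(w)\leq h(v)$ always implies $d(x,w)\leq d(x,v)+\Lambda'$.
\end{lemma}

\begin{proof}
Suppose $t(v)\leq t(w)$ and $d_S(v,w)>\Lambda'$. If $\eps(v,u)>\eps(w,u)$ for some $u$, then either $t(u)<t(v)\leq t(w)$ and $u,w$ are $\Lambda$-close, or $t(v)\leq t(w)<t(u)$ and $u,v$ are $\Lambda$-close. In both cases Lemma \ref{thin}(2), applied along $p$, gives $d_S(v,w)\leq\Lambda'$, a contradiction. So $\eps(v,u)\leq\eps(w,u)$ for all $u$, with strict inequality for $u=v$. Hence $h(v)<h(w)$. For the last assertion, note that $t(w)\leq t(v)$ implies $d(x,w)\leq d(x,v)+8\nu$.
\end{proof}

\paragraph{Proof of Theorem \ref{canonical}.}
Let $\Sigma_1,\dots,\Sigma_{m-1}$ be the non-empty level sets of $h$, in increasing order; we call them the \emph{slices}. Put $\Sigma_0=\{x\}$ and $\Sigma_m=\{y\}$. This sequence $\sigma(x,y)$ is equivariant, and $\sigma(y,x)$ is its reverse. By Lemma \ref{height}, slices have $d_S$-diameter at most $\Lambda'$. Put $N(n)=(2r+4\Delta+8\nu)b(4\nu)$. If $d(x,y)\leq1$, then $m\leq2b(4\nu)+1$, which gives (1).

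For (2), let $t_j$ be the maximum of $t$ on $\Sigma_0\cup\dots\cup\Sigma_j$. Then $t_0=0$ and $t_{m-1}=t_m=d(x,y)$. For $0<j<m$, we have $t_j=t(w)$ with $w$ in a slice of index at most $j$. By Lemma \ref{height}, each point of $\Sigma_j$ is $\Lambda'$-close to $w$, hence $\Delta$-close to $p(t_j)$. If $t_{j+1}>t_j$, then $t_{j+1}=t(w)$ with $w\in\Sigma_{j+1}$, while $v=p(t_j+1)$ lies in a slice of index at least $j+1$. Lemma \ref{height} gives $t_{j+1}-t_j-1\leq\Lambda'+4\nu$.

For (3), put $\rho_x=(y|z)_x-r$, and let $h,h'$ be the heights on $C(x,y)$ and $C(x,z)$. These cylinders agree in $B(x,\rho_x)$. In either cylinder, if $v\in B(x,\rho_x-\Delta)$ and $w\notin B(x,\rho_x)$, then $\eps(v,w)=-1$, so $w$ contributes nothing to the height of $v$. By Lemma \ref{sign}, $h=h'$ in $B(x,\rho_x-\Delta)$.

Let $k$ be the largest value of $h$ in $B(x,\rho_x-2\Delta)$, or $-1$ if there is none. By Lemma \ref{height}, both $\{h\leq k\}$ and $\{h'\leq k\}$ lie in $B(x,\rho_x-\Delta)$. So they coincide and have the same slices. Let $\alpha_x$ be $\{x\}$ followed by these slices, and define $\alpha_y,\alpha_z$ in the same way.

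Since $\rho_x+\rho_y=d(x,y)-2r$, the sequences $\alpha_x$ and $\bar\alpha_y$ do not overlap in $\sigma(x,y)$. A point $v$ in a slice between them satisfies $d(x,v)>\rho_x-2\Delta$ and $d(y,v)>\rho_y-2\Delta$. So $t(v)$ lies in an open interval of length $2r+4\Delta+8\nu$, and there are at most $N(n)$ such points. \hfill$\square$

\section{Lifting solutions to virtually free groups}

\subsection{Arrow systems.}

Call a non-empty subset of $\G$ \emph{small} if its $d_S$-diameter is at most $\Delta$. Compute representatives $A_1=\{1\},A_2,\dots,A_s$ of the $\G$-orbits of small sets, each containing $1$. The stabilizer $F_i$ of $A_i$ is contained in $A_i$, so it is finite and computable.

An \emph{arrow system} is a disjoint union $E=\bigsqcup_{i,j\leq s}E_{ij}$ with the following structure. The set $E_{ij}$ carries a free left action of $F_i$ and a free right action of $F_j$, which commute. There is an involution $e\mapsto\bar e$, possibly with fixed points, that sends $E_{ij}$ to $E_{ji}$ and satisfies $\overline{fef'}=f'^{-1}\bar ef^{-1}$. The \emph{blocks} $F_ieF_j\cup F_j\bar eF_i$, for $e\in E_{ij}$, partition $E$.

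Let $V(E)$ be the group obtained from $F_1*\dots*F_s$ by adding generators $[e]$, $e\in E$, and the relations
\[[fef']=f[e]f',\qquad[\bar e]=[e]^{-1}.\]

\begin{lemma}\label{vfree}
If $E$ is finite, $V(E)$ is virtually free.
\end{lemma}

\begin{proof}
Add the blocks one at a time. For $e\in E_{ij}$, let $H=\{g\in F_i:ge\in eF_j\}$. The formula $ge=e\phi(g)$ defines an embedding $\phi:H\to F_j$. If $\bar e\notin F_ieF_j$, adding the block of $e$ is an HNN extension along $\phi$.

Otherwise $i=j$, and after multiplying $e$ on the right we may assume $\bar e=fe$ with $f\in F_i$. Applying the involution to this equality gives $fe=ef$, so $f\in H$ and $\phi(f)=f$. Applying it to $ge=e\phi(g)$ gives $(f^{-1}\phi(g)f)e=eg$. So $\phi$ is an automorphism of $H$ and $\phi^2(g)=fgf^{-1}$. The block contributes a generator $t=[e]$ with the relations $t^{-1}gt=\phi(g)$, $g\in H$, and $t^2=f^{-1}$. By the identities just proved, these define a group containing $H$ with index $2$, and adding the block is an amalgamation with this group over $H$.

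Thus $V(E)$ is the fundamental group of a finite graph of finite groups.
\end{proof}

The main example $E_\G$ is usually infinite. It consists of the triples $(i,g,j)$ with $g\in\G$ such that $A_i\cup gA_j$ has $d$-diameter at most $3\Delta$, with
\[f(i,g,j)f'=(i,fgf',j),\qquad\overline{(i,g,j)}=(j,g^{-1},i).\]
We call $g$ the \emph{value} of the arrow $(i,g,j)$. It satisfies $d(1,g)\leq3\Delta$.

\subsection{Schemes.}

Fix a triangular system with $n\geq1$ equations and $n'$ assignments, and put $N'=3(N(n)+1)$.

Let $Z$ be the finite set of pairs $(\omega,u)$, where $\omega$ is a state of one of the automata of the system and $u\in\G$ is $\Delta$-close to $1$. The \emph{type} $\tau(g)\subset Z\times Z$ of $g\in\G$ is the set of pairs $((\omega,u),(\omega',u'))$ such that $u^{-1}gu'$ is the value of a word of length at most $\Delta$ that can be read from $\omega$ to $\omega'$.

A \emph{decoration} of an arrow system $E$ is any map $\tau$ from $E$ to the subsets of $Z\times Z$. We decorate each arrow of $E_\G$ by the type of its value. For a constraint $x\in\calR$, let $\calL_\calR(E)$ be the set of words $e_1\dots e_m$ over $E$ for which there are $z_0,\dots,z_m\in Z$ with
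\[(z_{j-1},z_j)\in\tau(e_j)\ \text{ for all }j,\qquad z_0=(\omega_0,1),\qquad z_m=(\omega_m,1),\]
where $\omega_0$ is initial and $\omega_m$ is accepting in the automaton of $\calR$. If $E$ is finite, this is a regular language.

A block has at most $2\max|F_i|^2$ arrows. So the number $I$ of isomorphism classes of decorated blocks is finite and computable. A \emph{scheme} consists of
\begin{itemize}
\item a decorated arrow system $E$ with at most $I+N'(n+n')$ blocks;
\item a word $w_\eta$ over $E$, of length at most $N'$, for each equation or assignment $\eta$.
\end{itemize}
Up to isomorphism there are finitely many schemes, and we can list them. The \emph{lifted system} of a scheme is the following system in $V(E)$, with unknowns $\tilde x$ and $y_\eta$:
\[
\begin{array}{ll}
\tilde x_1\tilde x_2\tilde x_3=y_\eta[w_\eta]y_\eta^{-1}&\text{for each equation }\eta:\ x_1x_2x_3=1,\\
\tilde x=[w_\eta]&\text{for each assignment }\eta:\ x=c,\\
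\tilde x\in[\calL_\calR(E)]&\text{for each constraint }x\in\calR.
\end{array}
\]
The scheme is \emph{solvable} if this system has a solution. This is decidable, by Lemma \ref{vfree} and Theorem \ref{DG}, and does not involve the values of the free variables.

Given values of the free variables, a \emph{realization} of the scheme is a map $\lambda:E\to B(1,3\Delta)$, extended multiplicatively to words, such that:
\begin{itemize}
\item[(R1)] $\lambda(fef')=f\lambda(e)f'$ and $\lambda(\bar e)=\lambda(e)^{-1}$;
\item[(R2)] $\lambda(w_\eta)=1$ for each equation $\eta$, and $\lambda(w_\eta)=c$ for each assignment $\eta:x=c$;
\item[(R3)] $\tau(e)\subset\tau(\lambda(e))$ for all $e\in E$.
\end{itemize}

\begin{prop}\label{lift}
For any values of the free variables, the triangular system has a solution in $\G$ if and only if some solvable scheme has a realization.
\end{prop}

\begin{proof}
By (R1), a realization induces a morphism $V(E)\to\G$ that is the inclusion on each $F_i$. Apply it to a solution of the lifted system. By (R2), the image satisfies the equations and assignments. Suppose $\tilde x=[e_1\dots e_m]$, with $z_j=(\omega_j,u_j)$ as in the definition of $\calL_\calR(E)$. By (R3), $u_{j-1}^{-1}\lambda(e_j)u_j$ is the value of a word read from $\omega_{j-1}$ to $\omega_j$. The product of these elements is the image of $\tilde x$. It is the value of an accepted word, so it lies in $\calR$.

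Conversely, take a solution in $\G$, and denote the value of each unknown by the same letter. Apply Theorem \ref{canonical} to the $n$ triples $(1,x_1,x_1x_2)$ given by the equations. We first lift the solution to $V(E_\G)$.

Write each small set as $\Sigma=g_\Sigma A_{i(\Sigma)}$, so that $g_\Sigma\in\Sigma$. To a sequence $\sigma(x,y)=(\Sigma_0,\dots,\Sigma_m)$ associate the word $e_1\dots e_m$, where
\[e_j=\big(i(\Sigma_{j-1}),\ g_{\Sigma_{j-1}}^{-1}g_{\Sigma_j},\ i(\Sigma_j)\big).\]
These are arrows of $E_\G$ by Theorem \ref{canonical}(2). Each $g_\Sigma$ is unique up to right multiplication by $F_{i(\Sigma)}$, and unique for singletons. So the element $[\sigma(x,y)]=[e_1\dots e_m]$ of $V(E_\G)$ does not depend on these choices, and hence $[\sigma(gx,gy)]=[\sigma(x,y)]$. Put $\tilde x=[\sigma(1,x)]$ for each unknown $x$.

For an equation $\eta$, the product $\tilde x_1\tilde x_2\tilde x_3$ is represented by the word read around the triangle $(1,x_1,x_1x_2)$. By Theorem \ref{canonical}(3), two of the three legs cancel and the third acts by conjugation. So this product is conjugate to $[w_\eta]$, where $w_\eta$ has length at most $N'$ and value $1$ in $\G$.

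For an assignment $\eta:x=c$, we have $d(1,x)\leq1$. Let $w_\eta$ be the word of $\sigma(1,x)$. It has length at most $N'$ and value $c$.

For a constraint $x\in\calR$, let $p$ be a geodesic from $1$ to $x$ whose label is accepted. Take the $t_j$ of Theorem \ref{canonical}(2). Let $\omega_j$ be the state at time $t_j$ of an accepting run, and put $u_j=g_{\Sigma_j}^{-1}p(t_j)$. The pairs $(\omega_j,u_j)$ show that the word of $\sigma(1,x)$ lies in $\calL_\calR(E_\G)$.

We have now solved the lifted system in $V(E_\G)$. Let $E\subset E_\G$ be the union of the blocks that meet the words $w_\eta$, and of one decorated block from each isomorphism class that occurs in $E_\G$. With the $w_\eta$, this is a scheme, and the value map realizes it. Map each remaining block of $E_\G$ isomorphically onto a decorated block of $E$, and use the identity on $E$. This induces a morphism $V(E_\G)\to V(E)$ that sends $[w_\eta]$ to $[w_\eta]$ and $[\calL_\calR(E_\G)]$ into $[\calL_\calR(E)]$. The image of our solution shows that the scheme is solvable.
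\end{proof}

\section{Decidability results}

\paragraph{Proof of Theorem \ref{translation}.}
By Section \ref{s:systems} and Lemma \ref{automata}, we may assume that $\varphi$ asserts the solvability of a triangular system whose automata have finite or cofinite labels. If $\varphi$ is positive, the only labels are the $P_i$ themselves. By Proposition \ref{lift}, it suffices to express, for each solvable scheme, the existence of a realization.

Write each $\lambda(e)$ as a product of at most $3\Delta$ symbols, each a letter of $S$ or a new variable over some $P_i$. There are finitely many ways to do so. Then (R1) and (R2) are equations of the kind treated in Lemma \ref{bounded}. For each $e$ and each element of $\tau(e)$, condition (R3) is a finite disjunction over paths of length at most $\Delta$ in an automaton. Each term asserts that there are letters, in the labels of the path, that satisfy another such equation. Membership in a finite or cofinite label is expressed by equations or inequations in $P_i$, and no inequation is needed if the label is $P_i$. So Lemma \ref{bounded} yields the formula $\varphi^*$.

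For Dehn fillings we use Osin's theorem \cite[Theorem 1.1 and Lemma 5.3]{O07}. All sufficiently long fillings are hyperbolic relative to the groups $P_i/N_i$, which embed. A fixed finite relative presentation of $\G$ induces relative presentations of them with uniformly bounded isoperimetric constants. Moreover, any given finite subset of $\G$ embeds in all sufficiently long fillings.

By Section \ref{s:metrics}, we may therefore fix one $\delta$ that is valid for $\G$ and for all sufficiently long fillings. With this $\delta$, the computation of $\varphi^*$ accesses the group only through finitely many instances of the word problem. These have the same answers in all sufficiently long fillings. The algorithm, run for such a filling, thus returns the same formula $\varphi^*$. \hfill$\square$

\paragraph{Proof of Theorem \ref{main}.}
Under either hypothesis the $P_i$ have solvable word problem, and hence so has $\G$ \cite{F,O06}. Given an existential sentence $\varphi$, positive in case (2), compute $\varphi^*$ and decide each of its constituents in the corresponding $P_i$. \hfill$\square$

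\section{The converse}

\subsection{Parabolic subgroups with a law.}

\paragraph{Proof of Theorem \ref{converse}(1).}
Write $P=P_i$. It satisfies a law $w$ that is a non-empty reduced word in two letters. Choose a finite set $T\subset P$ with $|T|>3b(\kappa)$. We claim that $P$ is the set of solutions $g$ of
\[w(a_1ga_2,\ a_3ga_4)=1\qquad(a_1,a_2,a_3,a_4\in T).\]
Elements of $P$ are solutions. Let $g\notin P$, and write $g=php'$ with $p,p'\in P$ and $d(1,h)=d(P,hP)>0$. Put $b_1=a_1p$, $b_2=(p'a_2)^{-1}$, $b_3=a_3p$ and $b_4=(p'a_4)^{-1}$. Choose the $a_k$ in turn so that $b_k^{-1}b_l$ has size more than $\kappa$ whenever $k\neq l$. Since $w$ is reduced,
\[w(b_1hb_2^{-1},\,b_3hb_4^{-1})\in Pu_mP,\qquad\text{where } u_j=h^{\pm1}c_1h^{\pm1}\cdots c_{j-1}h^{\pm1},\]
$m=|w|$, and each $c_j$ is some $b_k^{-1}b_l$ with $k\neq l$.

It suffices to show that $d(1,u_j)=d(P,u_jP)>0$ for all $j$. This holds for $j=1$; assume it for $j$. Put $Q=u_jP$ and $Q'=u_{j+1}P$, so that $P\neq Q\neq Q'$, and let $\gamma$ be a shortest path from $Q'$ to $P$. Consider the closed path formed by $[1,u_j]$, the edge $c_j$, $[u_jc_j,u_{j+1}]$, at most one edge in $Q'$, $\gamma$, and at most one edge in $P$. The geodesics $[1,u_j]$ and $[u_jc_j,u_{j+1}]$ realize $d(P,Q)$ and $d(Q,Q')$, so they have no edge in $Q$. By Lemma \ref{polygon}, $\gamma$ has one. Hence
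\[d(P,Q')\geq d(P,Q)+1+d(Q,Q')\geq d(1,u_{j+1}),\]
which completes the induction. \hfill$\square$

\paragraph{Proof of Corollary \ref{nilpotent}.}
Finitely generated virtually abelian groups have decidable existential theory \cite[Section 5]{D09}, so the first assertion follows from Theorem \ref{main}. Suppose $P_i$ is not virtually abelian. By \cite{GMO}, Hilbert's tenth problem for the ring of integers of some number field reduces to the Diophantine theory of $P_i$. That problem is undecidable \cite{KP,ABHS}. A virtually nilpotent group satisfies a law, so Theorem \ref{converse}(1) applies. \hfill$\square$

\subsection{A counterexample.}\label{s:example}

We prove Theorem \ref{converse}(2); the notation of this section is independent of the previous ones. We add to the parabolic subgroup solutions of a non-recursive family of systems, all of which are already solvable in the ambient group. The group is a direct limit of hyperbolic groups. Coulon, Fournier-Facio and Ho \cite{CFH} control the theory of such limits by small cancellation; we use Theorem \ref{translation} for this purpose.

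Call a subgroup of a torsion-free hyperbolic group \emph{peripheral} if it is malnormal and quasiconvex. Equivalently, the group is hyperbolic relative to it \cite{Bow,O06}. This relation is transitive, and free factors are peripheral. We use three known facts.
\begin{itemize}
\item[(a)] If $H$ is peripheral in $G$ and embeds in a finitely generated group $W$, then $G*_HW$ is hyperbolic relative to $W$ \cite[Theorem 0.1]{D03}. So if $W$ is torsion-free hyperbolic, then so is $G*_HW$, and $W$ is peripheral in it.
\item[(b)] In a torsion-free hyperbolic group, if $g_1,\dots,g_l$ do not commute with $c$, then for any $g_0,g_{l+1}$ and any signs, $g_0c^{\pm m}g_1c^{\pm m}\cdots g_lc^{\pm m}g_{l+1}\neq1$ for all large $m$ \cite{Ol}.
\item[(c)] If $D$ is free of rank $2$, the inclusion $D\subset D*\mathbb Z$ is elementary \cite{Sela,KM}.
\end{itemize}

\paragraph{The groups $G_{t,k}$.}
Let $K$ be a non-trivial torsion-free hyperbolic group with Serre's property FA, for instance a torsion-free uniform lattice in $Sp(2,1)$, and fix $r$ generators. It contains a peripheral free subgroup $U=\langle u,v\rangle$ of rank $2$ \cite{Kap}. Put $c_n=uv^n$. Then $\langle c_n\rangle$ is peripheral in $U$, hence in $K$.

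Let $n_1,n_2,\dots$ be a computable enumeration, without repetition, of a non-recursive set $J\subset\mathbb N$. Let $K_1,K_2,\dots$ be copies of $K$, and put
\[B_0=K,\qquad B_t=B_{t-1}*_{\langle c_{n_t}\rangle}K_t,\]
where $c_{n_t}\in K$ is identified with its copy in $K_t$. By (a), $B_t$ is torsion-free hyperbolic and $K$ is peripheral in it. List the generators of $K_1$, then of $K_2$, and so on, as $z_1,z_2,\dots$.

Let $F$ and $F'$ be free of rank $2$. Choose a computable sequence $e_1,e_2,\dots$ in $F$, each initial segment of which is a basis of a malnormal subgroup. (Take a malnormal subgroup $\langle e_1\rangle*F_1$ of rank $3$, generated by small cancellation words, and repeat inside $F_1$.) Choose such a sequence $e'_j$ in $F'$, and put $D_j=\langle e'_{2j-1},e'_{2j}\rangle$. For $k\leq tr$ and non-trivial elements $w_j\in D_j$, $j\leq k$, define
\[G_{t,k}=(B_t*F*F')\,/\,\ncl{e_jz_jw_j^{-1}:\ j\leq k}.\]

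\begin{lemma}\label{stages}
\begin{enumerate}
\item $G_{t,k}$ is torsion-free hyperbolic.
\item An existential sentence with parameters in $G_{t,tr}$ holds in $G_{t,tr}$ if and only if it holds in $G_{t+1,tr}$.
\item Let $k<tr$, and let $\Phi$ be a finite set of existential sentences with parameters in $G_{t,k}$. One can compute a non-trivial $w_{k+1}\in D_{k+1}$ such that each sentence of $\Phi$ has the same truth value in $G_{t,k}$ and in $G_{t,k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $H=\langle e_1,\dots,e_{k+1}\rangle\leq F$, $H'=D_1*\dots*D_{k+1}\leq F'$, and $W=B_t*H'*\langle e_{k+1}\rangle$. Map $H$ to $W$ by $e_j\mapsto w_jz_j^{-1}$ for $j\leq k$, and $e_{k+1}\mapsto e_{k+1}$. This map is injective, as one sees by killing $B_t$. Then $G_{t,k}=F*_HW*_{H'}F'$. By two applications of (a), this group is torsion-free hyperbolic and $W$ is peripheral in it.

(2) Put $c=c_{n_{t+1}}$, so that $G_{t+1,tr}=G_{t,tr}*_{\langle c\rangle}K_{t+1}$. By transitivity, $\langle c\rangle$ is peripheral in $G_{t,tr}$, so it is its own centralizer there. For each $m$ there is a retraction onto $G_{t,tr}$ that sends the copy of $g\in K$ to $c^mgc^{-m}$. By normal forms and (b), each non-trivial element has non-trivial image for all large $m$. So a solution of a finite system of equations and inequations retracts to a solution.

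(3) Put $D=D_{k+1}$ and $x=e_{k+1}z_{k+1}$. The subgroup $Q=D*\langle x\rangle$ is a free factor of $W$, so $G_{t,k}$ is hyperbolic relative to $Q$. For $w_{k+1}=w$, the group $G_{t,k+1}$ is the Dehn filling along the kernel of the retraction $Q\to D$ that sends $x$ to $w$.

Apply Theorem \ref{translation} to each $\varphi\in\Phi$. Regard $\varphi^*$ as a formula $\varphi^*(x)$ with parameters in $D$. Then $\varphi$ holds in $G_{t,k}$ if and only if $\varphi^*(x)$ holds in $Q$. If the filling is long enough, $\varphi$ holds in $G_{t,k+1}$ if and only if $\varphi^*(w)$ holds in $D$. Being long enough is ensured by finitely many inequations on $w$, with parameters in $D$, that $x$ satisfies in $Q$.

Form the conjunction of these inequations, of $x\neq1$, and of whichever of $\varphi^*(x)$ and $\neg\varphi^*(x)$ holds in $Q$, for each $\varphi\in\Phi$. By (c), some $w\in D$ satisfies this formula in $D$. So a suitable $w$ exists. By (1) and Theorem \ref{DG} we can test each candidate, and thus find one.
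\end{proof}

\paragraph{The limit has decidable existential theory.}
Enumerate the existential sentences $\varphi_0,\varphi_1,\dots$ whose parameters are words in the generators of $K$, $F$ and $F'$. Start with $G_{0,0}$ and $\Phi=\emptyset$. At stage $t$, add $\varphi_t$ to $\Phi$ and decide whether it holds in $G_{t,tr}$. If it does, find witnesses, and add the resulting quantifier-free sentence to $\Phi$ as well. Then pass to $G_{t+1,tr}$, and apply Lemma \ref{stages}(3) $r$ times to reach $G_{t+1,(t+1)r}$. These steps are effective, and preserve the truth values of the sentences in $\Phi$.

Let $\G$ be the direct limit. It is generated by $K$, $F$ and $F'$, since $z_j=e_j^{-1}w_j$. If $\varphi_t$ holds in $G_{t,tr}$, its witnesses remain witnesses at all later stages, and hence in $\G$. If $\varphi_t$ holds in $\G$, it holds at all sufficiently late stages, and hence in $G_{t,tr}$. So the existential theory of $\G$ is decidable.

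\paragraph{The parabolic subgroup.}
Let $A$ be the amalgam of $U$ with all the $K_t$, each attached along $\langle c_{n_t}\rangle$. The elements $e_jz_j$ freely generate a subgroup $M$ of $A*F$, on which the retraction to $F$ is injective. The $w_j$ freely generate a subgroup of $F'$. Identify $e_jz_j$ with $w_j$ to form
\[P=(A*F)*_MF'.\]
This group is generated by $U$, $F$ and $F'$. Comparing presentations gives $\G=K*_UP$. So $\G$ is torsion-free, and hyperbolic relative to $P$ by (a).

We claim that there is a morphism $f:K\to P$ with $f(c_n)=c_n$ if and only if $n\in J$. If $n=n_t$, take the isomorphism $K\to K_t$. Suppose $n\notin J$ and $f$ exists. We use three times the following remark: if $f(K)$ acts on a tree in which $c_n$ fixes exactly one vertex, then $f(K)$ fixes that vertex, by property FA.

The element $c_n$ is not conjugate into $M$ in $A*F$, since the retraction to $F$ kills it. So $f(K)\subset A*F$. The tree of this free product then gives $f(K)\subset A$. Finally, abelianizing $U$ shows that $c_n$ is not conjugate in $U$ into any $\langle c_{n_t}\rangle$, so the tree of $A$ gives $f(K)\subset U$. But a free group with property FA is trivial, whereas $f(K)$ contains $c_n$. This proves the claim.

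Since $K$ is finitely presented, the existence of $f$ is expressed by a finite system of equations in $P$, computable from $n$. As $J$ is not recursive, the Diophantine theory of $P$ is undecidable. This proves Theorem \ref{converse}(2). \hfill$\square$

\end{document}
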